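\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bars}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[A nonlocal Bravyi--K\"onig theorem]{A nonlocal Bravyi--K\"onig theorem and the depth of logical gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
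Circuits of constant depth are a basic source of fault-tolerant gates on quantum codes.
Bravyi and K\"onig proved that if a stabilizer code and such a circuit are both geometrically local in $D$ dimensions, then the logical gate lies in level $D$ of the Clifford hierarchy.
Recent circuits built from cohomology operations are not local, and it has been asked what the geometry of the code alone forbids.
In this article we show that the locality of the circuit is unnecessary.
If the balls of radius $r$ in the connectivity graph of a stabilizer code contain $O(r^D)$ qubits, and its distance exceeds a constant, then every logical gate of constant depth lies in level $\floor{D}$, whatever the connectivity of the circuit and the state of its ancillas.
The level is optimal, and the least depth needed to exceed it on a code of distance $d$ is $\Theta(\log d)$.
We also show that surface codes of arbitrary genus, with bounded checks and large distance, have only Clifford gates of constant depth.
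\end{abstract}

\maketitle

\section{Introduction} \label{s:introduction}

A quantum computation must act on encoded information without amplifying errors.
Circuits of constant depth do this automatically, since a fault in one of them reaches only a bounded number of qubits.
The logical gates they implement are commonly sorted by the Clifford hierarchy
\[
\cP_1 \subset \cP_2 \subset \cP_3 \subset \cdots
\]
of Gottesman and Chuang \cite{GC99}, whose first two levels are the Pauli and Clifford groups.

The main geometric restriction on these gates is due to Bravyi and K\"onig \cite{BK13}.
They consider a stabilizer code of large distance whose checks are local in a lattice of dimension $D \geq 2$, and a circuit of constant depth whose gates are local \emph{in the same lattice}.
They prove that its logical action belongs to $\cP_D$.

Fault tolerance does not require the second locality assumption, and the following constructions benefit from dropping it:
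\begin{enumerate}
\item Long-range permutations of qubits give Dehn twists of topological codes in constant depth \cite{ZLB20}.
\item Cup products, which give multi-controlled gates between copies of a code \cite{BDET24}, give gates inside a single copy once they are twisted by its symmetries \cite{BDE+26}.
\item Folds of the $D$-torus give individually addressable rotations by $2\pi/2^D$ on its toric code \cite{BDE+26}.
\end{enumerate}
In view of the last two, Breuckmann, Davydova, Eberhardt, Hallwirth and Tantivasadakarn \cite[\S1.3]{BDE+26} asked for a nonlocal analogue of the Bravyi--K\"onig bound, that is, for the restrictions that the geometry of a $D$-dimensional code places on constant-depth circuits of arbitrary connectivity.

In this article we prove that the bound holds for such circuits with no loss in the level (Theorem~\ref{t:main}).
All that we use about the geometry is that a ball of radius $r$ in the connectivity graph of the code contains $O(r^D)$ qubits.
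Here $D$ may be a real number, and the conclusion is that the gate lies in $\cP_{\floor{D}}$.
We assume no translation invariance or CSS structure, and the distance only has to exceed a threshold that does not depend on the number of physical or logical qubits.

The closest earlier result is the disjointness bound of Jochym-O'Connor, Kubica and Yoder \cite{JKY18}.
It allows circuits of arbitrary connectivity, and it shows for instance that they act by Clifford gates on the standard families of surface codes.
It is obtained by making the \emph{total weight} of an iterated commutator smaller than the distance, so the level it gives depends on the weights and on the number of disjoint representatives of the logical operators, and not on $D$ alone.
Further restrictions are known in terms of erasure thresholds \cite{PY15}, for locality-preserving gates of two-dimensional topological phases \cite{BBK+16}, and for product codes \cite{BB22, FZLL25}.

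Our proof keeps the iterated commutators of \cite{BK13}.
The difficulty is that a nonlocal circuit can scatter a hypersurface in any manner, so that no partition of the lattice fixed in advance controls their supports.
We choose the hypersurfaces one after the other, depending on the circuit, in such a way that their scattered images meet in a set with small \emph{connected components}.
The total size of this set is allowed to be much larger than the distance.

We complement the theorem in two ways.
First, we determine the depth at which it fails: on every code to which it applies, the shallowest logical gate outside $\cP_{\floor{D}}$ has depth $\Theta(\log d)$, where $d$ is the distance (Corollary~\ref{c:depth}).
Second, for surface codes we remove the growth hypothesis (Theorem~\ref{t:surfaces}), which covers the hyperbolic codes of \cite{BT16} among others.

\subsection*{Outline}

Section~\ref{s:preliminaries} collects what we need about stabilizer codes, and Section~\ref{s:circuits} describes the circuits under consideration.
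In Section~\ref{s:bound} we state the main theorem and deduce it from a lemma about graphs, whose proof is postponed to Section~\ref{s:proof}.
Surface codes are treated in Section~\ref{s:surfaces}.
Section~\ref{s:conclusion} lists the cases that remain open.

\section{Preliminaries} \label{s:preliminaries}

The material in this section is standard.
We include the short proofs to fix the exact form in which it is used.

\subsection{Stabilizer codes}

Let $Q$ be a finite set of qubits.
The \textit{support} of an operator is the smallest set of qubits outside of which it is the identity, and its \textit{weight} is the size of its support.
A \textit{Pauli operator} is a tensor product of Pauli matrices times an arbitrary phase.

A \textit{stabilizer code} on $Q$ is given by commuting Hermitian Pauli operators, its \textit{checks}.
Their products are the \textit{stabilizers}, and the vectors they all fix form the \textit{code space} $\cC$.
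We always assume $\dim \cC \geq 2$.
A Pauli operator is \textit{logical} if it commutes with every check.
It then preserves $\cC$, and it acts there as a scalar exactly when it is a stabilizer up to a phase.
The \textit{distance} $d$ is the least weight of a logical Pauli operator that is not a scalar on $\cC$.

\subsection{Connectivity graphs}

The \textit{connectivity graph} of the code \cite{BK22} has vertex set $Q$, two qubits being adjacent when the support of some check contains both.
We write $\dist$ for its path metric and $B(x,r)$ for the closed ball of radius $r$ around $x$.
The \textit{components} of $A \subseteq Q$ are those of the subgraph induced on $A$.

The next statement combines the union and cleaning lemmas \cite{BT09, BPT10}.

\begin{lemma} \label{l:cleaning}
Suppose every component of $A \subseteq Q$ has fewer than $d$ qubits.
\begin{enumerate}
\item Let $\gamma$ be a state of a set $Q'$ of further qubits.
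An operator supported in $A \sqcup Q'$ that preserves $\cC \ot \gamma$ acts on it as a scalar.
\item Every logical Pauli operator agrees on $\cC$ with one whose support is disjoint from $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support of a check meets at most one component of $A$.
A logical Pauli operator supported in $A$ is therefore a product of logical Pauli operators of weight less than $d$, and so it is a stabilizer up to a phase.

Let $\Pi$ be the projector onto $\cC$.
Since $\Pi P \Pi = 0$ for a Pauli operator $P$ that is not logical, $\Pi P \Pi$ is a multiple of $\Pi$ for every Pauli operator $P$ supported in $A$.
The operator in (1) is a sum of terms $P \ot O$ with $P$ of this kind and $O$ acting on $Q'$, so its compression to $\cC \ot \gamma$ is a scalar.

For (2), regard the Pauli operators on $A$ modulo phases as a symplectic space over $\Ftwo$, and let $W$ be the subspace of restrictions of stabilizers to $A$.
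Then $W^\perp$ consists of the logical operators supported in $A$, which are stabilizers.
A logical $P$ commutes with them, so its restriction to $A$ lies in $W^{\perp\perp} = W$.
Multiplying $P$ by a suitable stabilizer cancels this restriction.
\end{proof}

\subsection{The Clifford hierarchy}

Let $\cP_0$ be the group of scalar unitaries of $\cC$, and let $\cP_1$ be the group of restrictions $\bar P$ to $\cC$ of logical Pauli operators $P$.
The latter is the Pauli group of the encoded qubits.
For $j \geq 1$, let $\cP_{j+1}$ be the set of unitaries $L$ of $\cC$ with $L \cP_1 L^\dagger \subseteq \cP_j$.
We write $[K, P] = K P K^\dagger P^\dagger$.

\begin{lemma} \label{l:hierarchy}
Let $j \geq 1$.
If a unitary $L$ of $\cC$ satisfies $[L, \bar P] \in \cP_{j-1}$ for all $\bar P \in \cP_1$, then $L \in \cP_j$.
\end{lemma}

\begin{proof}
If $j = 1$, then $\bar P \mapsto [L, \bar P]$ is a character of $\cP_1/\cP_0$, so it equals $[\bar P_0, -]$ for some $\bar P_0 \in \cP_1$.
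The unitary $\bar P_0^\dagger L$ commutes with $\cP_1$ and is thus a scalar.
If $j \geq 2$, the definition gives $\cP_{j-1} \cP_1 \subseteq \cP_{j-1}$, and hence $L \bar P L^\dagger = [L, \bar P] \bar P \in \cP_{j-1}$.
\end{proof}

\section{Circuits and logical gates} \label{s:circuits}

In this section we isolate the one property of shallow circuits that our arguments use.

\subsection{Spread}

A \textit{relation of degree at most $s$} on a set assigns to each element $q$ a subset $N(q)$ of size at most $s$, such that $q \in N(q)$, and $q' \in N(q)$ if and only if $q \in N(q')$.
We put $N(A) = \bigcup_{q \in A} N(q)$.
The iterate $N^j$ is a relation of degree at most $s^j$.

\begin{definition}
A relation $N$ on a set of qubits \textit{bounds} a unitary $U$ if both $U O U^\dagger$ and $U^\dagger O U$ are supported in $N(\supp O)$ for every operator $O$.
We say that $U$ has \textit{spread at most $s$} if a relation of degree at most $s$ bounds it.
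\end{definition}

A \textit{circuit of depth $h$} is a product of $h$ layers, each made of unitaries acting on disjoint sets of at most two qubits.
Any two qubits may be paired.
Taking for $N(q)$ the union of the forward and backward light cones of $q$ shows that such a circuit has spread at most $2^{h+1}$.

\subsection{Logical gates}

\begin{definition} \label{d:implements}
Let $Q'$ be a finite set of ancilla qubits.
A unitary $U$ on $Q \sqcup Q'$ \textit{implements} a unitary $L$ of $\cC$ if there are states $\gamma$ and $\gamma'$ of $Q'$ with
\[
U(\psi \ot \gamma) = L\psi \ot \gamma' \qquad \text{for all } \psi \in \cC.
\]
\end{definition}

\subsection{Additional comments}

\begin{remark}[Ancillas]
There is no restriction on $Q'$, $\gamma$ or $\gamma'$.
The ancillas may be entangled or hold magic states, and they need not be restored.
Protocols that use measurements followed by global classical processing are not covered, since that processing has unbounded spread.
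\end{remark}

\begin{remark}[Several blocks]
A collection of code blocks is a code whose connectivity graph is a disjoint union.
The hypotheses of our theorems pass to such unions, so gates between any number of blocks are included.
\end{remark}

\section{A bound on the level from volume growth} \label{s:bound}

We now state the main theorem and reduce it to a statement about graphs.

\begin{definition}
Let $\kappa \geq 1$ and $D \geq 2$ be real numbers.
A finite graph has \textit{growth $(\kappa, D)$} if $\bars{B(x,r)} \leq \kappa r^D$ for every vertex $x$ and every $r \geq 1$.
A code has growth $(\kappa, D)$ if its connectivity graph does.
\end{definition}

\begin{example}
Place the qubits at distinct sites of $\Z^D$, or of a discrete $D$-torus, and let the checks have $\ell^\infty$-diameter at most $\xi \geq 1$.
Then $\bars{B(x,r)} \leq (2\xi r + 1)^D$, so the code has growth $((3\xi)^D, D)$.
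This is the setting of \cite{BK13}.
\end{example}

\begin{example}
Fix a compact metric space with a measure for which balls of radius $\rho$, up to the diameter, have measure comparable to $\rho^D$.
Closed Riemannian $D$-manifolds qualify, and so does the Menger sponge with $D = \log_3 20$.
If the qubits form an $\varepsilon$-separated set and the checks have diameter at most $\xi\varepsilon$, comparing measures shows that the code has growth $(\kappa, D)$ with $\kappa$ independent of $\varepsilon$.
\end{example}

\begin{theorem} \label{t:main}
There are constants $c = c(\kappa, D)$ and $a = a(D)$ with the following property.
If a unitary of spread at most $s$ implements $L$ on a stabilizer code of growth $(\kappa, D)$ and distance $d > c s^a$, then $L \in \cP_{\floor{D}}$.
\end{theorem}

\begin{remark} \label{r:sharp}
The level cannot be lowered.
For every integer $D \geq 2$ there are $D$-dimensional color codes of unbounded distance on which $\mathrm{diag}(1, e^{2\pi i/2^D})$, an element of $\cP_D \setminus \cP_{D-1}$, is transversal \cite{KB15}.
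\end{remark}

The theorem follows from two lemmas.
The first locates the support of an iterated commutator, as in \cite{BK13, JKY18}.

\begin{lemma} \label{l:commutators}
Let $N$ bound $U$, and let $P_1, \dots, P_m$ be Pauli operators supported in $Y_1, \dots, Y_m$ respectively.
Define
\[
K_1 = U P_1 U^\dagger, \qquad K_{j+1} = [K_j, P_{j+1}].
\]
Then $N^{2^j}$ bounds $K_j$, and $\supp K_j \subseteq N^{2^j}(Y_1) \cap \dots \cap N^{2^j}(Y_j)$.
\end{lemma}

\begin{proof}
Conjugation by a Pauli operator preserves supports, so the first claim follows by induction.
The second holds for $j = 1$ because $\supp K_1 \subseteq N(Y_1)$.
Let $P$ be the restriction of $P_{j+1}$ to $\supp K_j$.
The remaining tensor factors of $P_{j+1}$ commute with $K_j$, so $K_{j+1} = (K_j P K_j^\dagger) P^\dagger$.
This operator is supported in $N^{2^j}(\supp K_j \cap Y_{j+1})$, which completes the induction.
\end{proof}

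The second lemma is a general position statement that remains valid after applying an arbitrary relation of bounded degree.

\begin{lemma} \label{l:main}
Let $m = \floor{D}$.
There are constants $c = c(\kappa, D)$ and $b = b(D)$ such that, for every graph of growth $(\kappa, D)$ with vertex set $Q$ and every relation $N$ on $Q$ of degree at most $\sigma$, there exist $Y_1, \dots, Y_m \subseteq Q$ for which every component of each of the sets
\[
Q \setminus Y_1, \quad \dots, \quad Q \setminus Y_m, \quad N(Y_1) \cap \dots \cap N(Y_m)
\]
has at most $c \sigma^b$ vertices.
\end{lemma}

Section~\ref{s:proof} contains its proof.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $U$, $\gamma$ and $\gamma'$ be as in Definition~\ref{d:implements}, and let $N$ be a relation of degree at most $s$ bounding $U$.
Apply Lemma~\ref{l:main} to the connectivity graph and the relation $q \mapsto Q \cap N^{2^m}(q)$ on $Q$, whose degree is at most $\sigma = s^{2^m}$.
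With $a = 2^m b$, all the components in that lemma have fewer than $d$ qubits.

Take any $\bar P_1, \dots, \bar P_m \in \cP_1$.
By Lemma~\ref{l:cleaning}(2), each $\bar P_j$ is the restriction of a logical Pauli operator $P_j$ supported in $Y_j$.
The operators $K_j$ of Lemma~\ref{l:commutators} preserve $\cC \ot \gamma'$, where they act as
\[
L_1 = L \bar P_1 L^\dagger, \qquad L_{j+1} = [L_j, \bar P_{j+1}].
\]
Every component of $Q \cap \supp K_m$ has fewer than $d$ qubits, so $L_m \in \cP_0$ by Lemma~\ref{l:cleaning}(1).
This holds for all choices of the $\bar P_j$.
Lemma~\ref{l:hierarchy} and descending induction on $j$ then give $L_j \in \cP_{m-j}$ for all choices.
For $j = 1$ this says $L \cP_1 L^\dagger \subseteq \cP_{m-1}$, that is, $L \in \cP_m$.
\end{proof}

Because the threshold in Theorem~\ref{t:main} is polynomial in the spread, it determines the order of the depth needed to leave level $\floor{D}$.

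\begin{corollary} \label{c:depth}
For a stabilizer code of growth $(\kappa, D)$ and distance $d$, the least depth $h$ of a circuit implementing a gate outside $\cP_{\floor{D}}$ satisfies
\[
\frac{\log_2 (d/c)}{a} - 1 \ \leq \ h \ \leq \ 2 \lceil \log_2 d \rceil + 3.
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{t:main} with $s = 2^{h+1}$.
For the upper bound, let $P$ be a Hermitian logical Pauli operator of weight $d$ with $\bar P \notin \cP_0$, and let $\theta/\pi$ be irrational.
One layer of single-qubit gates and a binary tree of CNOT gates conjugate $P$ to an operator on one qubit.
Hence $e^{i\theta P}$ is a circuit of the stated depth, and it implements $e^{i\theta \bar P}$.
If $\bar P' \in \cP_1$ anticommutes with $\bar P$, then $e^{i\theta \bar P} \bar P' e^{-i\theta \bar P} = e^{2i\theta \bar P} \bar P'$.
So $e^{i\theta \bar P} \in \cP_j$ would imply $e^{2^{j-1} i\theta \bar P} \in \cP_1$, which is false.
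\end{proof}

\section{Surface codes of arbitrary genus} \label{s:surfaces}

Consider a regular cell decomposition of a closed surface, not necessarily connected or orientable.
Its \textit{surface code} \cite{Kit03} has a qubit on each edge.
For a set of edges $\alpha$, viewed as a chain or cochain over $\Ftwo$, write $X(\alpha)$ and $Z(\alpha)$ for the products of the corresponding Pauli matrices.
The checks are $X(\delta v)$ for the vertices $v$ and $Z(\partial f)$ for the faces $f$.
The group $\cP_1$ is generated by phases, the operators $Z(\zeta)$ with $\zeta$ a cycle, and the operators $X(\alpha)$ with $\alpha$ a cocycle.

Balls in such a code can grow exponentially, in which case Theorem~\ref{t:main} says nothing.
The two-dimensional bound holds nonetheless.

\begin{theorem} \label{t:surfaces}
Let $w \geq 4$ bound the degrees of the vertices and the lengths of the faces of a surface code of distance $d$.
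If $d > 6 s^7 w^4$, then every unitary of spread at most $s$ that preserves the code space acts on it as an element of $\cP_2$.
The same holds in the presence of ancillas that start and end in the state $\lvert 0 \rangle$.
\end{theorem}

\begin{remark}
One cannot replace surfaces by arbitrary two-dimensional complexes.
A toric code with qubits on edges depends only on the $2$-skeleton of the $D$-torus, and the cup product gives a constant-depth gate in $\cP_D \setminus \cP_{D-1}$ on $D$ copies of it \cite{BDET24}.
Topological dimension alone therefore does not bound the level.
\end{remark}

The proof builds a logical operator one qubit at a time.
The following notion is a variant of the energy barrier of \cite{BT09}, in which all short stabilizers are tested and not just the checks.

\begin{definition}
An \textit{$(\ell, \beta)$-sweep} of a logical Pauli operator $P$ consists of Pauli operators $1 = P_0, P_1, \dots, P_p = P$ and sets $S_0, \dots, S_p$ of at most $\beta$ qubits such that:
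\begin{enumerate}
\item each $P_{t+1} P_t^\dagger$ is supported on one qubit $q_t$;
\item every stabilizer of weight at most $\ell$ whose support misses $S_t$ commutes with $P_t$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{l:sweep}
Consider a stabilizer code whose checks have weight at most $w$ and whose qubits lie in at most $w$ checks.
Let $U$ be a unitary on $Q$ of spread at most $s$ that preserves $\cC$ and acts on it as $L$.
If $P$ has an $(s^2 w, \beta)$-sweep with $\beta \geq 1$, and $d > 3 s^5 w^2 \beta$, then $L \bar P L^\dagger \in \cP_1$.
\end{lemma}

\begin{proof}
Let $N$ be a relation of degree at most $s$ bounding $U$.
Put $K_t = U P_t U^\dagger$ and $\cC_t = K_t \cC = U P_t \cC$.
For a check $g$ let $\hat g = U g U^\dagger$, a Hermitian unitary supported in $N(\supp g)$ that fixes $\cC$ pointwise.
The space $\cC_t$ is a joint eigenspace of the operators $\hat g$.

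Fix $t$.
Call a check \textit{near} if its support meets $N^2(S_t)$, and \textit{far} otherwise.
Let $F_t$ be the union of the sets $N(\supp g)$ over the near checks, so that $\bars{F_t} \leq s^3 w^2 \beta$.
We make three observations.

\smallskip\noindent
(i) \textit{If $g$ is far, $O$ is supported in $N(\supp g)$ and $\phi \in \cC$, then $O$ has the same expectation in $K_t \phi$ as in $\phi$.}

The operator $U^\dagger O U$ is supported in $A = N^2(\supp g)$, which misses $S_t$ and has at most $s^2 w < d$ elements.
With $\psi = U^\dagger \phi \in \cC$, it suffices to show that each Pauli operator supported in $A$ has the same expectation in $P_t \psi$ as in $\psi$.
If it is not logical, both expectations vanish.
If it is logical, it is a stabilizer up to a phase, and it commutes with $P_t$ by the definition of a sweep.

Taking $O = g$, we see that the far checks fix $\cC_t$ pointwise.

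\smallskip\noindent
(ii) \textit{A logical Pauli operator $H$ whose support misses $F_t$ preserves $\cC_t$.}

Let $\phi \in \cC$ be a unit vector.
Each $\hat g$ has expectation $\pm 1$ in $K_t \phi$, so it is enough to show that it has the same expectation in $H K_t \phi$.
If $g$ is near, then $H$ commutes with $\hat g$.
If $g$ is far, apply (i) to $\hat g$ and to $H^\dagger \hat g H$.
Both have expectation $1$ in $\phi$, because $\phi$ and $H\phi$ lie in $\cC$.

\smallskip\noindent
(iii) \textit{A stabilizer $H$ whose support misses $F_t$ acts on $\cC_t$ as a scalar.}

Write $H$ as a product of checks and let $H'$ be the product of the near ones among them.
By (i), $H$ and $H'$ agree on $\cC_t$, and by (ii) they preserve it.
So $K_t^\dagger H' K_t$ preserves $\cC$.
It is supported in $N^2(F_t)$, which has fewer than $d$ elements, and Lemma~\ref{l:cleaning}(1) applies.

\smallskip
Now fix $\bar H \in \cP_1$.
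For $0 \leq t < p$, the set $F_t \cup F_{t+1} \cup N(q_t)$ has fewer than $d$ elements, so $\bar H$ has a representative $H_t$ whose support misses it.
Since $K_{t+1} K_t^\dagger$ is supported in $N(q_t)$, we have
\[
K_{t+1}^\dagger H_t K_{t+1} = K_t^\dagger H_t K_t.
\]
For $t + 1 < p$, the operator $H_t^\dagger H_{t+1}$ is a stabilizer whose support misses $F_{t+1}$.
By (iii), $K_{t+1}^\dagger H_{t+1} K_{t+1}$ and $K_{t+1}^\dagger H_t K_{t+1}$ agree on $\cC$ up to a phase.
Chaining these relations, $K_p^\dagger H_{p-1} K_p$ and $H_0$ agree on $\cC$ up to a phase.
Thus $L \bar P L^\dagger$ commutes with every $\bar H$ up to a phase, and it lies in $\cP_1$ by Lemma~\ref{l:hierarchy}.
\end{proof}

A simple cycle in a graph is \textit{isometric} if the distance between any two of its vertices is realized along the cycle.

\begin{lemma} \label{l:isometric}
In a surface code with faces of length at most $w$, let $\zeta$ be an isometric cycle of the $1$-skeleton.
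Then $Z(\zeta)$ has an $(\ell, 2\ell w)$-sweep for every positive integer $\ell < d$.
\end{lemma}

\begin{proof}
Let $\zeta$ run through $v_0, e_1, v_1, \dots, e_p, v_p = v_0$.
Put $P_t = Z(e_1 + \dots + e_t)$, and let $S_t$ consist of the first $\ell w$ and the last $\ell w$ of the edges $e_1, \dots, e_t$.

Suppose a stabilizer of weight at most $\ell$ anticommutes with $P_t$.
Its $X$-part is $X(\alpha)$ for a cocycle $\alpha$ with at most $\ell$ edges and $\alpha(e_1 + \dots + e_t) = 1$.
Split $\alpha$ into the classes of the equivalence relation generated by lying on a common face.
Each class is a cocycle, and one of them, say $\alpha'$, takes the value $1$ on $e_1 + \dots + e_t$.
As $\ell < d$, the operator $X(\alpha')$ is a scalar on $\cC$, so $\alpha'(\zeta) = 0$.
Hence $\alpha'$ contains edges $e_i$ and $e_j$ with $i \leq t < j$.

These two edges are linked by a chain of fewer than $\ell$ faces, so $v_i$ and $v_j$ are at distance at most $\ell w$ in the $1$-skeleton.
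Since $\zeta$ is isometric, either $j - i \leq \ell w$ or $p - j + i \leq \ell w$.
In the first case $t - i < \ell w$, and in the second $i \leq \ell w$.
Either way $e_i \in S_t$, so the support of the stabilizer meets $S_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surfaces}]
We regard the ancillas as qubits of the code, each with its own check $Z$.
This affects neither the distance nor the proof of Lemma~\ref{l:isometric}.
Every qubit lies in at most $4 \leq w$ checks.

Let $L$ be the action on $\cC$.
Lemmas~\ref{l:sweep} and~\ref{l:isometric}, with $\ell = s^2 w$ and $\beta = 2 s^2 w^2$, show that $L$ conjugates the restriction of $Z(\zeta)$ into $\cP_1$ whenever $\zeta$ is isometric.
A simple cycle that is not isometric is the sum of two shorter closed walks, so the isometric cycles span all cycles.
Since $\cP_1$ is a group, the same conclusion holds for every cycle.
Passing to the dual cell decomposition gives it for $X(\alpha)$ with $\alpha$ any cocycle.
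Therefore $L \cP_1 L^\dagger \subseteq \cP_1$.
\end{proof}

\section{Proof of Lemma~\ref{l:main}} \label{s:proof}

In this section $Q$ is the vertex set of a graph of growth $(\kappa, D)$, and $N$ is a relation on $Q$ of degree at most $\sigma$.
The argument has three steps.
We cover $Q$ by balls with small overlap, we take for each $Y_j$ a union of spheres around their centers, and we choose the radii so that each $Y_j$ thins out the intersection by a large factor everywhere.

\begin{notation}
Let $I$ and $R$ be positive integers, to be chosen at the end, and put
\[
\Lambda = 7^I R, \qquad V = \kappa \Lambda^D, \qquad \tau = I V^{1/I}.
\]
Every ball of radius $\Lambda$ has at most $V$ vertices.
\end{notation}

The graph need not be doubling, but each vertex has a scale at which it nearly is.
Covers of this kind were used by Papasoglu \cite{Pap23}.

\begin{lemma} \label{l:cover}
There are a set $\Gamma \subseteq Q$ and integers $r_z$ with $R \leq r_z \leq \Lambda/7$, for $z \in \Gamma$, such that every $x \in Q$ satisfies:
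\begin{enumerate}
\item $\dist(x, z) \leq 2 r_z$ for at least one $z \in \Gamma$;
\item $\dist(x, z) \leq 3 r_z$ for at most $\tau$ elements $z \in \Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x$, the product of the ratios $\bars{B(x, 7r)} / \bars{B(x, r)}$ over the $I$ radii $r = R, 7R, \dots, 7^{I-1}R$ is at most $V$.
Let $r_x$ be one of these radii for which the ratio is at most $V^{1/I}$.
For each $r$, choose a maximal subset of $\{x \mid r_x = r\}$ whose points are at pairwise distance greater than $2r$, and let $\Gamma$ be the union of these subsets.
Maximality gives (1).

For (2), fix $r$ and suppose $z_1, \dots, z_k \in \Gamma$ have $r_{z_i} = r$ and lie within $3r$ of $x$.
Number them so that $B(z_1, r)$ is the smallest of the balls $B(z_i, r)$.
These balls are disjoint and contained in $B(z_1, 7r)$, so
\[
k \, \bars{B(z_1, r)} \leq \bars{B(z_1, 7r)} \leq V^{1/I} \bars{B(z_1, r)}.
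\]
Summing the bound $k \leq V^{1/I}$ over the $I$ values of $r$ proves (2).
\end{proof}

\begin{definition}
For $z \in \Gamma$, the $R$ integers $\rho$ with $2 r_z < \rho \leq 2 r_z + R$ are its \textit{admissible radii}.
Write $\Sigma(z, \rho) = \{x \mid \dist(x, z) = \rho\}$.
A \textit{wall} is a set
\[
Y = \bigcup_{z \in \Gamma} \Sigma(z, \rho_z)
\]
in which every $\rho_z$ is admissible.
\end{definition}

Admissible radii satisfy $\rho \leq 3 r_z \leq \Lambda$.

\begin{lemma} \label{l:wall}
If $Y$ is a wall, every component of $Q \setminus Y$ has at most $V$ vertices.
\end{lemma}

\begin{proof}
Given $x \notin Y$, choose $z \in \Gamma$ with $\dist(x, z) \leq 2 r_z < \rho_z$.
A path from $x$ that avoids $\Sigma(z, \rho_z)$ stays in $B(z, \rho_z)$, which is contained in $B(z, \Lambda)$.
\end{proof}

We measure how thin a set is by testing it against the images of balls under $N$.
Using these images, and not the balls themselves, is what allows the next lemma to be iterated.

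\begin{definition}
For $x \in Q$ let $T_x = N(B(x, \Lambda))$.
Given a real number $M > 0$, a set $E \subseteq Q$ is \textit{$M$-thin} if $\bars{E \cap T_x} \leq M$ for every $x \in Q$.
\end{definition}

Each $T_x$ has at most $\sigma V$ elements.
Since $N$ is symmetric, each vertex belongs to $T_x$ for at most $\sigma V$ values of $x$.
It follows that
\begin{equation} \label{e:overlap}
\bars{\{x' \in Q \mid T_x \cap T_{x'} \neq \emptyset\}} \leq (\sigma V)^2 \qquad \text{for every } x \in Q.
\end{equation}

We will use the Lov\'asz local lemma in the following form \cite[Corollary~5.1.2]{AS16}.
Consider finitely many events of probability at most $p$, each determined by some variables from a finite independent family.
If each event shares variables with at most $\Delta$ of the events, itself included, and $e p \Delta \leq 1$, then with positive probability none of them occurs.
It was applied to random partitions of graphs of polynomial growth by Krauthgamer and Lee \cite{KL07}.

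\begin{lemma} \label{l:thinning}
If $E$ is $M$-thin, there is a wall $Y$ such that $E \cap N(Y)$ is $M'$-thin, where $M' = 24 \sigma^2 \tau M / R$.
\end{lemma}

\begin{proof}
For $z \in \Gamma$ and $\rho$ admissible, let
\[
A(z, \rho) = E \cap N(\Sigma(z, \rho)) \subseteq E \cap T_z.
\]
A vertex $y \in E$ lies in $A(z, \rho)$ exactly when some $y' \in N(y)$ is at distance $\rho$ from $z$.
For fixed $z$ this happens for at most $\sigma$ radii.
By Lemma~\ref{l:cover}(2), it happens for at most $\sigma\tau$ pairs $(z, \rho)$ in total.
Therefore, for all $z \in \Gamma$ and $x \in Q$,
\begin{equation} \label{e:counts}
\sum_{\rho} \bars{A(z, \rho)} \leq \sigma M,
\qquad
\sum_{z', \rho} \bars{A(z', \rho) \cap T_x} \leq \sigma \tau M.
\end{equation}

Put $\mu = 2 \sigma M / R$, and call an admissible radius $\rho$ of $z$ \textit{light} if $\bars{A(z, \rho)} \leq \mu$.
By the first inequality in \eqref{e:counts}, every $z$ has at least $R/2$ light radii.
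Choose $\rho_z$ uniformly among them, independently for the different $z$, and let $Y$ be the resulting wall.
For each $x \in Q$ we have
\[
\bars{E \cap N(Y) \cap T_x} \leq W_x,
\qquad \text{where} \quad
W_x = \sum_{z \in \Gamma} \bars{A(z, \rho_z) \cap T_x}.
\]

The summands of $W_x$ are independent and take values in $[0, \mu]$.
No radius is chosen with probability greater than $2/R$, so the second inequality in \eqref{e:counts} gives $\E W_x \leq \tau \mu$.
From $2^v \leq 1 + v$ for $0 \leq v \leq 1$ we obtain $\E\, 2^{W_x/\mu} \leq e^{\tau}$.
Let
\[
u = 2(\tau + 1) + 4 \log_2 (\sigma V).
\]
Markov's inequality yields
\[
\Pr(W_x > u\mu) \leq e^{\tau} 2^{-u} \leq \frac{1}{4 (\sigma V)^4}.
\]

The summand of $W_x$ indexed by $z$ vanishes identically unless $T_z$ meets $T_x$.
Applying \eqref{e:overlap} twice, the event $W_x > u\mu$ shares variables with at most $(\sigma V)^4$ events of the same form.
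Since $e < 4$, the local lemma provides radii for which $W_x \leq u\mu$ for every $x$.

Finally, $\log_2 V = I \log_2 V^{1/I} \leq \tau$ and $\log_2 \sigma \leq \sigma$.
Hence $u \leq 6\tau + 2 + 4\sigma \leq 12 \sigma \tau$, and $u\mu \leq M'$.
\end{proof}

It remains to iterate and to choose the parameters.

\begin{proof}[Proof of Lemma~\ref{l:main}]
The set $Q$ is $\sigma V$-thin.
Applying Lemma~\ref{l:thinning} $m$ times gives walls $Y_1, \dots, Y_m$ such that $E = N(Y_1) \cap \dots \cap N(Y_m)$ is $M$-thin, with
\[
M = \sigma V \left( \frac{24 \sigma^2 \tau}{R} \right)^{m} = (24 I)^m \, \sigma^{2m+1} \, V^{1 + m/I} \, R^{-m}.
\]
Let $\eta = m + 1 - D$, which is positive because $m = \floor{D}$, and take $I = \lceil 2mD/\eta \rceil$.
Since $V = \kappa 7^{ID} R^D$, the exponent of $R$ in $M$ is
\[
D + \frac{mD}{I} - m \leq 1 - \frac{\eta}{2}.
\]
Thus $M \leq c_1 \sigma^{2m+1} R^{1 - \eta/2}$ for a constant $c_1 = c_1(\kappa, D) \geq 1$.
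We take
\[
R = \left\lceil (c_1 \sigma^{2m+1})^{2/\eta} \right\rceil,
\]
so that $M \leq R$.

If a component of $E$ had more than $R$ vertices, it would contain a connected set of $R + 1$ vertices.
For any $x$ in that set, the set would lie in $B(x, R) \subseteq T_x$, contradicting thinness.
So the components of $E$ have at most $R \leq V$ vertices.
Those of each $Q \setminus Y_j$ have at most $V$ vertices by Lemma~\ref{l:wall}.
With our choice of $R$ we have $V \leq c \sigma^b$, where $b = 2(2m+1)D/\eta$ and $c$ depends only on $\kappa$ and $D$.
\end{proof}

\section{Conclusions and future work} \label{s:conclusion}

We have shown that the Bravyi--K\"onig bound is a property of the code alone.
Long-range gates can make more logical operations available on a $D$-dimensional stabilizer code, but they cannot take it beyond level $D$ until the depth is logarithmic in the distance, and at that depth every such code leaves the hierarchy altogether.
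In particular, a family of stabilizer codes of unbounded distance with non-Clifford gates of constant depth cannot have uniform growth of any exponent below $3$.

Two questions are left open.
For codes on manifolds of dimension at least three whose balls grow faster than any polynomial, such as hyperbolic manifolds, our theorems give no bound.
It would be interesting to know whether the asymptotic dimension of the connectivity graph bounds the level in general.
Also, our exponent $a(D)$ is at least exponential in $D$, and we do not know the optimal constant in the lower bound of Corollary~\ref{c:depth}.

\begin{thebibliography}{BDE+26}

\bibitem[AS16]{AS16}
N. Alon and J. H. Spencer.
\textit{The Probabilistic Method}. 4th ed. Wiley, 2016.

\bibitem[BB22]{BB22}
S. Burton and D. Browne.
``Limitations on transversal gates for hypergraph product codes''.
\textit{IEEE Trans. Inform. Theory} 68 (2022).

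\bibitem[BBK+16]{BBK+16}
M. E. Beverland, O. Buerschaper, R. K\"onig, F. Pastawski, J. Preskill, and S. Sijher.
``Protected gates for topological quantum field theories''.
\textit{J. Math. Phys.} 57, 022201 (2016).

\bibitem[BDE+26]{BDE+26}
N. P. Breuckmann, M. Davydova, J. N. Eberhardt, L. F. Hallwirth, and N. Tantivasadakarn.
``Cups and Gates II: Operads, twists, and addressable intra-code gates''.
arXiv:2610.05214 (2026).

\bibitem[BDET24]{BDET24}
N. P. Breuckmann, M. Davydova, J. N. Eberhardt, and N. Tantivasadakarn.
``Cups and Gates I: Cohomology invariants and logical quantum operations''.
arXiv:2410.16250 (2024).

\bibitem[BK13]{BK13}
S. Bravyi and R. K\"onig.
``Classification of topologically protected gates for local stabilizer codes''.
\textit{Phys. Rev. Lett.} 110, 170503 (2013).

\bibitem[BK22]{BK22}
N. Baspin and A. Krishna.
``Connectivity constrains quantum codes''.
\textit{Quantum} 6, 711 (2022).

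\bibitem[BPT10]{BPT10}
S. Bravyi, D. Poulin, and B. Terhal.
``Tradeoffs for reliable quantum information storage in 2D systems''.
\textit{Phys. Rev. Lett.} 104, 050503 (2010).

\bibitem[BT09]{BT09}
S. Bravyi and B. Terhal.
``A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes''.
\textit{New J. Phys.} 11, 043029 (2009).

\bibitem[BT16]{BT16}
N. P. Breuckmann and B. M. Terhal.
``Constructions and noise threshold of hyperbolic surface codes''.
\textit{IEEE Trans. Inform. Theory} 62 (2016).

\bibitem[FZLL25]{FZLL25}
X. Fu, H. Zheng, Z. Li, and Z.-W. Liu.
``No-go theorems for logical gates on product quantum codes''.
Preprint (2025).

\bibitem[GC99]{GC99}
D. Gottesman and I. L. Chuang.
``Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations''.
\textit{Nature} 402 (1999).

\bibitem[JKY18]{JKY18}
T. Jochym-O'Connor, A. Kubica, and T. J. Yoder.
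``Disjointness of stabilizer codes and limitations on fault-tolerant logical gates''.
\textit{Phys. Rev. X} 8, 021047 (2018).

\bibitem[KB15]{KB15}
A. Kubica and M. E. Beverland.
``Universal transversal gates with color codes: A simplified approach''.
\textit{Phys. Rev. A} 91, 032330 (2015).

\bibitem[Kit03]{Kit03}
A. Yu. Kitaev.
``Fault-tolerant quantum computation by anyons''.
\textit{Ann. Physics} 303 (2003).

\bibitem[KL07]{KL07}
R. Krauthgamer and J. R. Lee.
``The intrinsic dimensionality of graphs''.
\textit{Combinatorica} 27 (2007).

\bibitem[Pap23]{Pap23}
P. Papasoglu.
``Polynomial growth and asymptotic dimension''.
\textit{Israel J. Math.} 255 (2023).

\bibitem[PY15]{PY15}
F. Pastawski and B. Yoshida.
``Fault-tolerant logical gates in quantum error-correcting codes''.
\textit{Phys. Rev. A} 91, 012305 (2015).

\bibitem[ZLB20]{ZLB20}
G. Zhu, A. Lavasani, and M. Barkeshli.
``Universal logical gates on topologically encoded qubits via constant-depth unitary circuits''.
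\textit{Phys. Rev. Lett.} 125, 050502 (2020).

\end{thebibliography}

\end{document}
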